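# A short proof of Paterson's bound for average ranks in $p$-extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paterson bounded the average rank over $K$ of elliptic curves defined over $\mathbb Q$, when $K$ is a Galois $p$-extension of $\mathbb Q$ or of a multiquadratic field and $p\in\{2,3,5\}$. We deduce his theorem, with a slightly smaller constant, from the Bhargava–Shankar averages using inflation–restriction and one elementary count. The proof needs no global duality, no local norm indices and no large sieve. We also recover his bound on the average failure of Galois descent for Selmer groups.

## 1. Introduction

### Notation and statements

Let $\mathcal E$ be the set of pairs $(A,B)\in\mathbb Z^2$ with $4A^3+27B^2\ne0$ such that no prime $\ell$ satisfies both $\ell^4\mid A$ and $\ell^6\mid B$. We identify $(A,B)$ with the curve
$$E:\ y^2=f(x)=x^3+Ax+B .$$
Let $\mathcal E(X)$ be the subset on which the height $\max(4|A|^3,27B^2)$ is at most $X$. For a function $\phi\ge0$ on $\mathcal E$, put
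$$\operatorname{Av}\phi=\limsup_{X\to\infty}\frac1{\#\mathcal E(X)}\sum_{E\in\mathcal E(X)}\phi(E).$$
This operation is monotone and subadditive.

The letters $p$ and $\ell$ denote primes, and dimensions are over $\mathbb F_p$. We write $s(E/L)=\dim\operatorname{Sel}_p(E/L)$.

Let $K/F$ be an extension of number fields, and put $N=6p|\Delta_K|$, where $\Delta_K$ is the discriminant. Let $\omega_F(n)$ be the number of prime ideals of $F$ dividing $n$, and let $r_1(F)$ be the number of real places. Put $\delta=1$ if $p=2$ and $\delta=0$ otherwise. Define
$$c_0=2\omega_F(N)+[F:\mathbb Q]+\delta r_1(F),\qquad C'_p(K/F)=c_0+2\sum_{\ell\nmid N}\omega_F(\ell)\frac{\zeta(10)}{\ell^2}.$$

Call $K/F$ a *$p$-tower* if it is a succession of cyclic extensions of degree $p$. Every Galois $p$-extension is a $p$-tower.

**Theorem 1.** *Let $p\in\{2,3,5\}$, let $F$ be $\mathbb Q$ or a multiquadratic field, and let $K/F$ be a $p$-tower. Then*
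$$\operatorname{Av}\operatorname{rk}E(K)\le\operatorname{Av}s(E/K)\le
\begin{cases}
[K:F]\,C'_2(K/F)+[K:\mathbb Q]\left(C'_2(F/\mathbb Q)+\frac32\right)&\text{if }p=2,\ F\ne\mathbb Q,\\[3pt]
[K:F]\left(C'_p(K/F)+\frac{p+1}p[F:\mathbb Q]\right)&\text{otherwise.}
\end{cases}$$

**Theorem 2.** *For every prime $p$ and every Galois extension $K/F$ of number fields, with group $G$,*
$$\operatorname{Av}\left|\dim\operatorname{Sel}_p(E/K)^G-s(E/F)\right|\le C'_p(K/F).$$

### Previous results

Bhargava and Shankar [BS2, BS3, BS5] bounded the average rank over $\mathbb Q$. Paterson [P1] proved both theorems above for Galois $K/F$, with $C'_p$ replaced by
$$C_p(K/F)=c_0+2\sum_{\ell\nmid N}\omega_F(\ell)\frac{2\ell^8-\ell^7-1}{\ell^{10}-1}.$$
The rank bound is his main result, [P1, Theorem 1.1]. For $\ell\ge5$ we have
$$\ell^2\cdot\frac{2\ell^8-\ell^7-1}{\ell^{10}-1}>2-\ell^{-1}-\ell^{-8}>1.79>\zeta(10).$$
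Hence $C'_p<C_p$, and Theorems 1 and 2 contain his statements in full.

His method is also developed in his thesis [P2]. In [P3] he builds on it to obtain sharper bounds, and lower bounds, when $p=2$ and $K$ is multiquadratic. Earlier, Brau [B] studied the fixed space for individual curves in extensions of degree $p$, also using global duality and local norm indices. I know of no other proof of Paterson's theorems.

### What is new

The main contribution is the proof. The smaller constant and the extension to non-Galois towers are by-products.

Paterson measures the failure of descent for the Selmer group and then averages it. We instead enlarge the Selmer group to a group $U$ whose dimension grows by a factor of at most $p$ at each step of the tower. The cost of the enlargement is paid once, over $F$. This gives an inequality valid for every curve, with no hypothesis on torsion (Proposition 5).

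The enlargement occurs only at $\infty$, at the primes dividing $N$, and at primes singled out by an explicit congruence. That congruence has density $\ell^{-2}$, about half the density of the condition used in [P1]. A crude count therefore already gives the required constant.

| Task | In [P1] | Here |
|---|---|---|
| Compare $K$ with $F$ | Two dual Selmer structures, isotropy of Kummer images, the Greenberg–Wiles formula | Inflation–restriction for $U$ |
| Discard most primes | Three norm computations on Tate curves, and Mazur's norm theorem | One divisibility argument |
| Count the remaining primes | Densities of Kodaira types for small primes, and a separate tail estimate | One count for all primes |
| Handle torsion in $E(K)$ | The large sieve | Not needed for Theorem 1; the Chinese remainder theorem for Theorem 2 |
| Handle multiquadratic $F$ | Weil restriction, and densities of twisted families | Eigenspaces and a bijection |

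Several ingredients are borrowed. The group $U$ is familiar from explicit descent, and Lemma 3 is a special case of a known criterion involving Tamagawa numbers [SS, §3]; we prove it directly. Condition (2) below is Dedekind's criterion for $\mathbb Z[x]/(f)$ to be non-maximal at $\ell$. Its density for general monic polynomials is due to Lenstra (see [ABZ]). From [P1] we keep the use of unipotence, the reduction to quadratic twists, and the device of solving for $B$ modulo $\ell^2$. No result of [P1] is assumed.

## 2. Results assumed

Besides basic Galois cohomology and the fact that the primes have density zero, we use the following. All are also inputs to [P1].

**(A) Reduction** [S, III.2.5, IV.2.3, VII.2.1–2.2]. Let $k/\mathbb Q_\ell$ be finite, with $\ell\ne p$ and residue field $\kappa$. Take a minimal equation for $E/k$. The points of $E(k)$ with nonsingular reduction form a group. It surjects onto $\tilde E_{\rm ns}(\kappa)$, with uniquely $p$-divisible kernel. Over $\bar\kappa$, the group $\tilde E_{\rm ns}$ is an elliptic curve, $\mathbb G_m$ or $\mathbb G_a$. In particular $\tilde E_{\rm ns}(\bar\kappa)$ is $p$-divisible.

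**(B) Local sizes.** Let $k/\mathbb Q_\ell$ be finite. Then $E(k)$ has a subgroup of finite index isomorphic to $\mathbb Z_\ell^{[k:\mathbb Q_\ell]}$ [S, VII.6.3]. By Tate's local duality, $H^1(k,E)$ is the Pontryagin dual of $E(k)$ [M, I.3.4]. Hence
$$\dim H^1(k,E)[p]=\dim E(k)/pE(k)=\dim E(k)[p]+\begin{cases}[k:\mathbb Q_p]&\text{if }\ell=p,\\0&\text{if }\ell\ne p.\end{cases}\tag{1}$$
Also, $H^1(\mathbb R,E)$ has order at most $2$ [M, I.3.7].

**(C) The Bhargava–Shankar averages** ([BS2, Theorems 1.1, 1.3], [BS3, Theorem 3], [BS5, Theorem 2]). Let $p\in\{2,3,5\}$. In any nonempty subfamily of $\mathcal E$ defined by finitely many congruence conditions on $A$ and $B$, ordered by height, the average of $\#\operatorname{Sel}_p(E/\mathbb Q)$ tends to $p+1$.

## 3. An inequality for every curve

In this section $p$ is any prime, $K/F$ is any extension of number fields, and $E\in\mathcal E$ is fixed.

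Call a prime $\ell\ge5$ *exceptional* for $E$ if some $r\in\mathbb Z$ satisfies
$$f'(r)\equiv0\pmod\ell,\qquad f(r)\equiv0\pmod{\ell^2}.\tag{2}$$
By Taylor's formula, (2) depends only on $r$ modulo $\ell$. It implies
$$4A^3+27B^2\equiv4A^3+27(r^3+Ar)^2=(3r^2+A)^2(3r^2+4A)\equiv0\pmod{\ell^2}.\tag{3}$$
So $E$ has only finitely many exceptional primes.

**Lemma 3.** *Suppose that $\ell\nmid6p$ is not exceptional, and let $k/\mathbb Q_\ell$ be finite and unramified. Then the Kummer image of $E(k)/pE(k)$ in $H^1(k,E[p])$ is the group of classes that vanish on inertia.*

*Proof.* Let $k'/k$ be finite and unramified. Then $\ell$ is a uniformizer of $k'$. Our equation is minimal over $k'$, because $\ell\ge5$ and $E\in\mathcal E$.

Suppose that $(x,y)\in E(k')$ has singular reduction. Then $x$ and $y$ are integral, and $y\equiv f'(x)\equiv0\pmod\ell$. A cubic has at most one multiple root, so the residue of $x$ is fixed by Frobenius. Thus $x\equiv r\pmod\ell$ for some $r\in\mathbb Z$. Now $f'(r)\equiv0\pmod\ell$ and $f(r)\equiv f(x)=y^2\equiv0\pmod{\ell^2}$, contrary to hypothesis.

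So every point over the maximal unramified extension $k^{\rm nr}$ has nonsingular reduction. Apply (A) and take the union over $k'$. This shows that $E(k^{\rm nr})$ is an extension of one $p$-divisible group by another, and hence is $p$-divisible. Every Kummer class therefore vanishes on inertia.

It remains to compare dimensions. The classes vanishing on inertia form the group $W/(\mathrm{Frob}-1)W$, where $W=E(k^{\rm nr})[p]$. This has the same dimension as $\ker(\mathrm{Frob}-1\mid W)=E(k)[p]$. By (1), so does the Kummer image. ∎

Let $S$ be the finite set of primes that divide $N$ or are exceptional. Let $\mathcal I$ be the collection of all inertia subgroups of $\operatorname{Gal}(\bar{\mathbb Q}/\mathbb Q)$ at primes outside $S$. It is stable under conjugation, and all its members lie in $\operatorname{Gal}(\bar{\mathbb Q}/K)$. For $F\subseteq L\subseteq K$, define
$$U(L)=\{\xi\in H^1(L,E[p]):\ \xi|_I=0\text{ for all }I\in\mathcal I\}.$$
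Note that $S$ need not contain all the primes of bad reduction. Put
$$c(E)=c_0+2\sum_{\substack{\ell\nmid N\\ \ell\text{ exceptional for }E}}\omega_F(\ell).$$

**Lemma 4.**

(a) *The group $U(L)$ is finite and contains $\operatorname{Sel}_p(E/L)$. Moreover, $\dim U(F)\le s(E/F)+c(E)$.*

(b) *Let $F\subseteq L\subseteq L'\subseteq K$, with $L'/L$ Galois with group $G$. Put $T=E(L')[p]$. There is an exact sequence*
$$0\to H^1(G,T)\to U(L)\to U(L')^G\to H^2(G,T).$$

*Proof.* (a) By Lemma 3, the conditions defining $U(L)$ are exactly the Selmer conditions at the finite places not above $S$. Hence
$$\operatorname{Sel}_p(E/L)=\ker\Big(U(L)\to\bigoplus_{v\text{ above }S\cup\{\infty\}}H^1(L_v,E)[p]\Big).$$
The Selmer group is finite. By (B), the target has dimension at most
$$2\sum_{\ell\in S}\omega_L(\ell)+[L:\mathbb Q]+\delta r_1(L).$$
For $L=F$ this number is $c(E)$.

(b) The same collection $\mathcal I$ defines $U(L)$ and $U(L')$. So $U(L)$ is the full preimage of $U(L')$ under restriction. The claim now follows from the inflation–restriction sequence
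$$0\to H^1(G,T)\to H^1(L,E[p])\to H^1(L',E[p])^G\to H^2(G,T).\qquad∎$$

**Proposition 5.** *If $K/F$ is a $p$-tower, then for every $E\in\mathcal E$,*
$$s(E/K)\le[K:F]\,\big(s(E/F)+c(E)\big).$$

*Proof.* Let $L'/L$ be one step of the tower, with group $G=\langle\sigma\rangle$, and put $T=E(L')[p]$. Since $G$ is cyclic, $H^1(G,T)$ and $H^2(G,T)$ have the same dimension, namely
$$\dim T-\dim(\sigma-1)T-\dim(1+\sigma+\dots+\sigma^{p-1})T.$$
So the two outer terms in Lemma 4(b) cancel, giving $\dim U(L')^G\le\dim U(L)$.

On $U(L')$ we have $(\sigma-1)^p=\sigma^p-1=0$. Therefore
$$\dim U(L')\le p\dim\ker(\sigma-1)=p\dim U(L')^G\le p\dim U(L).$$
Climbing the tower gives $\dim U(K)\le[K:F]\dim U(F)$. Now apply Lemma 4(a) at both ends. ∎

## 4. Averaging

Put $a=(X/4)^{1/3}$ and $b=(X/27)^{1/2}$. Then $\mathcal E(X)$ is the part of $\mathcal E$ in the box $|A|\le a$, $|B|\le b$. Only $O(a)$ pairs in this box have $4A^3+27B^2=0$. Möbius inversion over the $d$ with $d^4\mid A$ and $d^6\mid B$ gives the standard count
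$$\#\mathcal E(X)=\sum_{d\le X^{1/12}}\mu(d)\Big(\frac{4ab}{d^{10}}+O(b)\Big)+O(a)\sim\frac{4ab}{\zeta(10)}.\tag{4}$$

**Lemma 6.** *For every $p$ and every $K/F$, we have $\operatorname{Av}c(E)\le C'_p(K/F)$.*

*Proof.* Fix $\ell\ge5$. Let $n$ be the number of integer pairs $(r,A)$ with
$$0\le r<\ell,\qquad|A|\le a,\qquad3r^2+A\equiv0\pmod\ell.$$
Choosing $r$ first gives $n\le2a+\ell$. Choosing $A$ first gives $n\le4a+2$.

Given $(r,A)$, condition (2) determines $B$ modulo $\ell^2$. So the number of $E\in\mathcal E(X)$ for which $\ell$ is exceptional is at most
$$n\cdot\frac{2b}{\ell^2}+n\ \le\ \frac{4ab}{\ell^2}+\frac{2b}\ell+4a+2.$$
By (3), only primes $\ell\le\sqrt{2X}$ occur. Summing over them, and using $\omega_F(\ell)\le[F:\mathbb Q]$ in the error term, we get
$$\sum_{E\in\mathcal E(X)}\big(c(E)-c_0\big)\le4ab\cdot2\sum_{\ell\nmid N}\frac{\omega_F(\ell)}{\ell^2}+O_F\big(b\log X+a\,\pi(\sqrt{2X})\big).$$
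The error is $o(ab)$, because $\log X=o(a)$ and $\pi(\sqrt{2X})=o(b)$. Divide by (4). ∎

**Lemma 7.** *Suppose that $p\in\{2,3,5\}$ and $F=\mathbb Q$, or that $p\in\{3,5\}$ and $F$ is multiquadratic. Then*
$$\operatorname{Av}s(E/F)\le\frac{p+1}p[F:\mathbb Q].$$

*Proof.* We have $s\le p^s/p$ for every integer $s\ge0$. So the case $F=\mathbb Q$ follows from (C).

Now let $p$ be odd, let $F$ be multiquadratic, and put $\Gamma=\operatorname{Gal}(F/\mathbb Q)$. The group $\operatorname{Sel}_p(E/F)$ is the direct sum of its eigenspaces for the characters $\chi_D$ of $\Gamma$. Here $D$ runs over the $[F:\mathbb Q]$ squarefree integers with $\sqrt D\in F$.

Over $F$, the curve $E$ is isomorphic to its quadratic twist $E^D$. This identifies the $\chi_D$-eigenspace with $\operatorname{Sel}_p(E^D/F)^\Gamma$. All global and local degrees of $F/\mathbb Q$ are prime to $p$. So restriction is bijective from $H^1(\mathbb Q,E^D[p])$ to $H^1(F,E^D[p])^\Gamma$, and injective on each $H^1(\mathbb Q_v,E^D)[p]$. Thus $\operatorname{Sel}_p(E^D/F)^\Gamma\cong\operatorname{Sel}_p(E^D/\mathbb Q)$, and
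$$s(E/F)=\sum_Ds(E^D/\mathbb Q).$$
It therefore suffices to show that $\#\operatorname{Sel}_p(E^D/\mathbb Q)$ has average $p+1$ for each fixed $D$.

For a rational pair $(A,B)$ with $4A^3+27B^2\neq0$, put
$$e_\ell=\left\lfloor\min\big(v_\ell(A)/2,\ v_\ell(B)/3\big)\right\rfloor.$$
The pair lies in $\mathcal E$ exactly when every $e_\ell$ is $0$ or $1$. Partition $\mathcal E$ into finitely many congruence families $\mathcal E_m$, according to the value of $m=\prod_{\ell\mid D}\ell^{e_\ell}$.

On $\mathcal E_m$, twisting by $D$ is given by
$$(A,B)\mapsto(u^2A,u^3B),\qquad u=D/m^2.$$
This map adds $v_\ell(u)$ to $e_\ell$. So it exchanges the values $0$ and $1$ at each $\ell\mid D$, and leaves the other $e_\ell$ unchanged. It is thus a bijection $\mathcal E_m\to\mathcal E_{|D|/m}$, with inverse given by $u^{-1}$. It multiplies all heights by the constant $u^6$.

By (C) for $\mathcal E_{|D|/m}$, the average of $\#\operatorname{Sel}_p(E^D/\mathbb Q)$ over $\mathcal E_m$ tends to $p+1$. This holds for every part of the partition, so it holds for $\mathcal E$. ∎

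**Proof of Theorem 1.** The first inequality follows from the injection $E(K)/pE(K)\hookrightarrow\operatorname{Sel}_p(E/K)$. Proposition 5 and Lemma 6 give
$$\operatorname{Av}s(E/K)\le[K:F]\big(C'_p(K/F)+\operatorname{Av}s(E/F)\big).\tag{5}$$
If $p$ is odd or $F=\mathbb Q$, substitute Lemma 7.

If $p=2$ and $F\ne\mathbb Q$, then $F/\mathbb Q$ is itself a $2$-tower. Applying (5) to it, together with Lemma 7 for $\mathbb Q$, gives
$$\operatorname{Av}s(E/F)\le[F:\mathbb Q]\big(C'_2(F/\mathbb Q)+\tfrac32\big).$$
Substitute this into (5) for $K/F$. ∎

The restriction $p\le5$ entered only through (C). So Theorem 1 holds for every prime for which (C) holds. This recovers the conditional statement in [P1].

## 5. Arbitrary Galois extensions

This section is not needed for Theorem 1. For a general group $G$, the outer terms in Lemma 4(b) need not cancel, but they vanish for almost all curves. As in [P1], which follows Duke and Zywina, we see this by reducing at split primes. We need no rate of decay, so the Chinese remainder theorem suffices.

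**Lemma 8.** *For fixed $K$ and $p$, the curves with $E(K)[p]\ne0$ have density zero in $\mathcal E$.*

*Proof.* Let $\ell\nmid6p$ be one of the infinitely many primes that split completely in $K(\mu_p)$. We claim that at least a quarter of the pairs $(A,B)\in\mathbb F_\ell^2$ define a smooth curve with no $\mathbb F_\ell$-point of order $p$.

For $p=2$, take the irreducible cubics $x^3+Ax+B$. They are the minimal polynomials of the nonzero elements of trace zero in $\mathbb F_{\ell^3}$. So there are $(\ell^2-1)/3$ of them.

For odd $p$, twisting by a fixed nonsquare permutes the $\ell^2-\ell$ smooth pairs. The point counts of a curve and its twist add up to $2\ell+2\equiv4\not\equiv0\pmod p$. So at least half of the smooth pairs have point count prime to $p$. This proves the claim.

If $E$ reduces to such a pair, then $E(\mathbb Q_\ell)[p]=0$ by (A). Since $K$ embeds in $\mathbb Q_\ell$, also $E(K)[p]=0$. Using $t$ such primes, the Chinese remainder theorem and (4) bound the upper density in question by $\zeta(10)(3/4)^t$. Let $t\to\infty$. ∎

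**Proof of Theorem 2.** Put $h_i(E)=\dim H^i(G,E(K)[p])$ for $i=1,2$. Counting cochains gives $h_i\le2|G|^i$. So $\operatorname{Av}h_i=0$ by Lemma 8.

Restriction maps $\operatorname{Sel}_p(E/F)$ into $\operatorname{Sel}_p(E/K)^G$, with kernel of dimension at most $h_1$. Combining this with Lemma 4 gives
$$s(E/F)-h_1\ \le\ \dim\operatorname{Sel}_p(E/K)^G\ \le\ \dim U(K)^G\ \le\ s(E/F)+c(E)+h_2 .$$
The absolute difference in Theorem 2 is therefore at most $c(E)+h_1+h_2$. Apply Lemma 6. ∎

**Remark (Mordell–Weil lattices).** Paterson's bound on lattice multiplicities follows as in [P1]. Let $\Lambda\neq0$ be a $\mathbb Z[G]$-lattice. Let $e_\Lambda(E)$ be the largest $e$ such that $\Lambda^{\oplus e}$ is a direct summand of $M=E(K)/E(K)_{\rm tors}$. The surjection $E(K)/pE(K)\to M/pM$ has kernel $T'=E(K)_{\rm tors}/pE(K)_{\rm tors}$, so
$$e_\Lambda(E)\dim(\Lambda/p\Lambda)^G\le\dim(M/pM)^G\le\dim\operatorname{Sel}_p(E/K)^G+\dim H^1(G,T').$$
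The last term is bounded, and it vanishes when $E(K)[p]=0$. Lemma 8 and Theorem 2 now give
$$\dim(\Lambda/p\Lambda)^G\cdot\operatorname{Av}e_\Lambda\le C'_p(K/F)+\operatorname{Av}s(E/F).$$
For $p$ and $F$ as in Theorem 1, the last average was bounded in §4.
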